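\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notations}[theorem]{Notations and Remarks}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ric}{ric}
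\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Isospectral deformations of nilmanifolds]{Isospectral deformations of nilmanifolds\\ with varying local geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a continuous isospectral deformation of a compact nilmanifold can change its local geometry, even if the marked length spectrum stays fixed as well. Our examples are three-step nilmanifolds; by a theorem of Ouyang and Pesce there are none of step two. The same method deforms a locally homogeneous metric isospectrally into metrics which are not locally homogeneous.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A nilmanifold is a quotient $\Gamma\backslash N$ of a simply connected nilpotent Lie group $N$ by a cocompact discrete subgroup $\Gamma$, together with a Riemannian metric which lifts to a left-invariant metric on $N$. It is called $k$-step if $N$ is $k$-step nilpotent, so that the one-step nilmanifolds are the flat tori. As on any closed Riemannian manifold, the eigenvalues of the Laplacian on functions, listed with multiplicities, form a discrete sequence called the spectrum. An isospectral deformation is a continuous family of metrics along which this sequence does not change.

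The first nontrivial isospectral deformations were found by Gordon and Wilson (\cite{GW84}) on nilmanifolds and solvmanifolds. They arise by pulling back a fixed left-invariant metric by so-called almost inner automorphisms. Ouyang and Pesce (\cite{OP92,Pe93}) proved that in step two there are no others. In step three Gornet (\cite{Gt00}) discovered deformations which are not almost inner, but these too are given by automorphisms of $N$ and hence leave the Riemannian universal cover unchanged. On the other hand, there are finite families of isospectral nilmanifolds with different local geometry (\cite{Go93,Go94,GW97}). This leaves the problem whether the local geometry of a nilmanifold is constant along every isospectral deformation. To our knowledge it has remained open, and no isospectral deformation with varying local geometry has been given on any closed aspherical manifold.

We solve the problem in the negative. More precisely, we prove the following result (Theorem \ref{theorem:main}).

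\begin{theorem*}
In every dimension $n\ge 11$ there is a three-step nilmanifold $\Gamma\backslash N$ with a continuous family of left-invariant metrics which are isospectral, have the same marked length spectrum, and are pairwise not locally isometric.
\end{theorem*}

The step cannot be lowered, by the theorem of Ouyang and Pesce. The statement on lengths should be compared with a theorem of Eberlein (\cite{Eb94}), according to which two-step nilmanifolds with the same marked length spectrum are locally isometric.

A variant of the construction answers a second question. Szab\'o (\cite{Sz99}) gave isospectral pairs in which only one of the metrics is locally homogeneous. In Theorem \ref{theorem:homogeneous} we show that in every dimension $n\ge7$ local homogeneity can even be lost along an isospectral deformation.

Section \ref{section:preliminaries} collects what we need about geodesics and harmonic analysis on nilmanifolds and recalls the known constructions of isospectral deformations.

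In Section \ref{section:method} we prove a version of the torus method of Gordon and Sch\"uth (\cite{Go94,Sc01b}) for nilmanifolds. In \cite{Sc01b} one needs a suitable isometry of the closed manifold for every character of a torus. We replace these isometries by automorphisms of $N$ which preserve a coadjoint orbit but need not preserve $\Gamma$. Such automorphisms can vary continuously.

Section \ref{section:examples} contains the examples. They rest on the fact that for real $\mu_1,\mu_2$ the norm of the quaternion $\mu_1u+\mu_2$ does not depend on the imaginary unit quaternion $u$. We compare the two spectra in Section \ref{subsection:isospectral} and complete the proof of the main theorem by a curvature calculation in Section \ref{subsection:nonisometry}. Section \ref{subsection:homogeneous} deals with local homogeneity and does not use Sections \ref{subsubsection:lengths} and \ref{subsection:nonisometry}.

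\section{Nilmanifold preliminaries}
\label{section:preliminaries}
Throughout, $N$ is a simply connected nilpotent Lie group and $\fn$ is its Lie algebra of left-invariant vector fields. Our general reference is \cite{CG90}.

\subsection{Basics}
The map $\exp\colon\fn\to N$ is a diffeomorphism with inverse $\log$. We use the same letter for an automorphism of $\fn$ and for the corresponding automorphism of $N$. A \emph{lattice} is a cocompact discrete subgroup of $N$. By Mal'cev's criterion, $N$ contains a lattice if $\fn$ has a basis with rational structure constants (\cite[Section 5.1]{CG90}). The \emph{coadjoint orbit} of $\ell\in\fn^*$ is
\[\cO_\ell:=\{\ell\circ\Ad_n;~n\in N\}.\]

Let $g$ be an inner product on $\fn$, which we also regard as a metric on $N$ and on $\Gamma\backslash N$ for a lattice $\Gamma$. If $\{e_a\}$ is a $g$-orthonormal basis, then the Ricci tensor is given by
\begin{equation}
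\label{equation:ricci}
\ric(V,V)=-\frac12\sum_a\|[V,e_a]\|_g^2+\frac14\sum_{a,b}g([e_a,e_b],V)^2 .
\end{equation}
This is \cite[7.38]{Bs87}, since $\fn$ is unimodular and has vanishing Killing form.

For a curve $\sigma$ in $N$ let $v(\tau)\in\fn$ be the left translate of $\dot\sigma(\tau)$ to the identity. We call $v$ the \emph{velocity} and $p:=g(v,\cdot)$ the \emph{momentum} of $\sigma$. The curve is a geodesic if and only if it satisfies Euler's equation
\begin{equation}
\label{equation:euler}
\dot p(V)=p([v,V])\quad\text{for all }V\in\fn,
\end{equation}
which says that $p(\tau)\circ\Ad_{\sigma(\tau)}^{-1}$ is constant. We call a geodesic with $\sigma(0)=1$ \emph{periodic} if its velocity has period $1$, and we then call $m:=\sigma(1)$ its \emph{monodromy}.

For $\gamma\in\Gamma$ let $L_g(\gamma)$ be the set of lengths of the closed geodesics of $(\Gamma\backslash N,g)$ in the free homotopy class given by $\gamma$; for $\gamma=1$ we admit constant geodesics. We say that two metrics $g,g'$ on $\Gamma\backslash N$ have the same \emph{marked length spectrum} if $L_g(\gamma)=L_{g'}(\gamma)$ for every $\gamma\in\Gamma$.

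\begin{lemma}
\label{lemma:monodromy}\leavevmode
\begin{enumerate}
\item\label{item:lengths} $L_g(\gamma)$ is the set of speeds of those periodic geodesics whose monodromy is conjugate to $\gamma$ in $N$.
\item\label{item:stabilizer} The monodromy $m$ and the momentum $p$ of a periodic geodesic satisfy $p(0)([\log m,V])=0$ for all $V\in\fn$.
\end{enumerate}
\end{lemma}

\begin{proof}
A closed geodesic in the class of $\gamma$, parametrized with period $1$, has a lift $\sigma$ with $\sigma(\tau+1)=\gamma\sigma(\tau)$. Then $\sigma(0)^{-1}\sigma$ is periodic with monodromy $\sigma(0)^{-1}\gamma\sigma(0)$. Conversely, a periodic geodesic satisfies $\sigma(\tau+1)=m\sigma(\tau)$. If $\gamma=nmn^{-1}$, then $n\sigma$ projects to a closed geodesic in the class of $\gamma$ whose length is the speed of $\sigma$. This proves \eqref{item:lengths}.

For \eqref{item:stabilizer} we use $p(0)=p(1)=p(0)\circ\Ad_m$. Thus $p(0)$ vanishes on the image of $\Ad_m-\Id$. This image contains that of $\ad_{\log m}=\log(\Ad_m)$, which is a polynomial in $\Ad_m-\Id$ without constant term.
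\end{proof}

\subsection{The Laplace spectrum}
Let $(M,g)$ be a closed Riemannian manifold. On the complex Sobolev space $H^1(M)$ we have the energy $\cE(f)=\int_M|df|_g^2\,\dvol_g$. The $k$-th eigenvalue of the Laplacian ($k\ge1$) equals
\begin{equation}
\label{equation:minmax}
\inf_F\,\sup_{f\in F\setminus\{0\}}\frac{\cE(f)}{\|f\|_{L^2}^2},
\end{equation}
where $F$ ranges over the $k$-dimensional subspaces of $H^1(M)$ (\cite[Chapter III]{Be86}). In order to compare these numbers on nilmanifolds we will use the following standard facts. The first two belong to Kirillov's theory (\cite{Ki62}, see \cite[Chapter 2]{CG90}); for the third see \cite[Chapter 1]{GGP69}.

\begin{theorem}
\label{theorem:kirillov}
With every $\ell\in\fn^*$ there is associated an irreducible unitary representation $\pi_\ell$ of $N$ such that the following holds.
\begin{enumerate}
\item Every irreducible unitary representation of $N$ is equivalent to some $\pi_\ell$, and $\pi_\ell$ is equivalent to $\pi_{\ell'}$ if and only if $\ell'\in\cO_\ell$.
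\item If $Z\in\fn$ is central, then $\pi_\ell(\exp Z)=e^{2\pi\sqrt{-1}\,\ell(Z)}\Id$. If $\Phi$ is an automorphism, then $\pi_\ell\circ\Phi$ is equivalent to $\pi_{\ell\circ\Phi}$.
\item For every lattice $\Gamma$, the representation of $N$ on $L^2(\Gamma\backslash N)$ by right translations is a countable Hilbert sum of irreducible representations.
\end{enumerate}
\end{theorem}

We briefly describe the earlier constructions. Gordon and Wilson (\cite{GW84}) used Theorem \ref{theorem:kirillov} together with automorphisms which preserve all coadjoint orbits; DeTurck and Gordon (\cite{DG89}) extended their result to metrics with less symmetry. Gornet's constructions (\cite{Gt96a,Gt00}) exploit that, for suitable groups, the part of $L^2(\Gamma\backslash N)$ on which the center acts nontrivially depends very little on $\Gamma$. For the marked length spectrum in this setting see \cite{Gt96b}. All the manifolds obtained in these ways are locally isometric.

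Gordon's pairs of locally nonisometric two-step nilmanifolds (\cite{Go93}) were obtained by matching the irreducible representations one at a time, and her second proof in \cite{Go94} was the origin of the torus method. This method has produced deformations with varying local geometry on manifolds with boundary (\cite{GW97,GS02}) and on various closed manifolds, among them products of spheres and tori (\cite{GGSWW98}), products of spheres (\cite{Sc99}), compact Lie groups (\cite{Sc01a}) and spheres (\cite{Go01,Sc01b}). The closed examples use a nonabelian compact connected group acting on the quotient of the manifold by the torus. In our examples such a group acts only on the universal cover.

\section{The torus method for nilmanifolds}
\label{section:method}

\subsection{Isospectral metrics}
The following metrics are a special case of those in \cite[1.5]{Sc01b}. The factor $S$ is a point except in Section \ref{subsection:homogeneous}.

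\begin{notations}
\label{notations:lambda}
Fix an inner product $\ip{\cdot}{\cdot}$ on $\fn$, a subspace $\fz$ of the center of $\fn$ and a lattice $\Gamma$. Let $S$ be either a point or the circle $\R/2\pi\Z$ with coordinate $s$, and set $M:=(\Gamma\backslash N)\times S$. If $S$ is a point, all terms containing $ds$ or $\partial_s$ are to be omitted.
\begin{enumerate}
\item An \emph{admissible form} $\lambda$ is a smooth family of linear maps $\lambda_s\colon\fn\to\fz$, $s\in S$, which vanish on $\fz$. Thus $\Id+\lambda_s$ has determinant $1$ and inverse $\Id-\lambda_s$.
\item We let $g_\lambda$ be the metric on $M$ for which $\partial_s$ is a unit vector orthogonal to $\fn$ and
\[g_\lambda(V,V')=\ip{V+\lambda_sV}{V'+\lambda_sV'}\quad\text{for }V,V'\in\fn.\]
Its Riemannian density does not depend on $\lambda$. If $S$ is a point, then $g_\lambda$ is a left-invariant metric.
\item For every $\ip{\cdot}{\cdot}$-orthonormal basis $\{e_a\}$ of $\fn$, the vector fields $e_a-\lambda_se_a$ and $\partial_s$ form a $g_\lambda$-orthonormal frame. Hence the energy of $g_\lambda$ is
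\begin{equation}
\label{equation:energy}
\cE_\lambda(f)=\|\partial_sf\|_{L^2}^2+\sum_a\|(e_a-\lambda_se_a)f\|_{L^2}^2 .
\end{equation}
\end{enumerate}
\end{notations}

The next theorem combines the condition in \cite[Theorem 1.6]{Sc01b} with the comparison of irreducible representations used in \cite{GW84,Go93}.

\begin{theorem}
\label{theorem:criterion}
Let $\lambda,\lambda'$ be admissible forms. Suppose that for every $\ell\in\fn^*$ there is an automorphism $\Phi$ of $\fn$, orthogonal with respect to $\ip{\cdot}{\cdot}$, such that
\begin{equation}
\label{equation:condition}
\ell\circ\Phi\in\cO_\ell\qquad\text{and}\qquad\ell\circ\lambda_s=\ell\circ\lambda'_s\circ\Phi\quad\text{for all }s\in S.
\end{equation}
Then $(M,g_\lambda)$ and $(M,g_{\lambda'})$ have the same spectrum, whatever the lattice $\Gamma$.
\end{theorem}

\begin{proof}
Write $L^2(\Gamma\backslash N)=\bigoplus_\alpha H_\alpha$, where $N$ acts on $H_\alpha$ by a representation $\rho_\alpha$ equivalent to $\pi_{\ell_\alpha}$. Choose $\Phi_\alpha$ for $\ell_\alpha$ as in the assumption. By Theorem \ref{theorem:kirillov} and the first condition in \eqref{equation:condition} there is a unitary operator $U_\alpha$ on $H_\alpha$ with
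\begin{equation}
\label{equation:intertwine}
U_\alpha\,\rho_\alpha(n)=\rho_\alpha(\Phi_\alpha(n))\,U_\alpha\quad\text{for all }n\in N.
\end{equation}
Let $U$ be the unitary operator on $L^2(M)=\bigoplus_\alpha L^2(S,H_\alpha)$ which applies $U_\alpha$ to the values of the functions in $L^2(S,H_\alpha)$.

The flows of $\partial_s$ and of the vector fields $V\in\fn$ act on $L^2(M)$ by unitary groups which preserve each $L^2(S,H_\alpha)$. The space $H^1(M)$ is the intersection of the domains of their generators. It is therefore the Hilbert sum of the spaces
\[K_\alpha:=H^1(M)\cap L^2(S,H_\alpha).\]
All operators occurring in \eqref{equation:energy} map $K_\alpha$ to $L^2(S,H_\alpha)$. So this sum is orthogonal with respect to the $L^2$-product, to $\cE_\lambda$ and to $\cE_{\lambda'}$.

By \eqref{equation:intertwine}, $U$ maps $K_\alpha$ bijectively to itself, and for $f\in K_\alpha$ and $V\in\fn$ we have $\partial_sUf=U\partial_sf$ and $(\Phi_\alpha V)Uf=U(Vf)$. Every $Z\in\fz$ acts on $K_\alpha$ as multiplication by $2\pi\sqrt{-1}\,\ell_\alpha(Z)$. The second condition in \eqref{equation:condition} now gives
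\begin{align*}
(\Phi_\alpha e_a-\lambda'_s\Phi_\alpha e_a)Uf
&=U(e_af)-2\pi\sqrt{-1}\,\ell_\alpha(\lambda_se_a)\,Uf\\
&=U\bigl((e_a-\lambda_se_a)f\bigr).
\end{align*}
Evaluating $\cE_{\lambda'}$ with the orthonormal basis $\{\Phi_\alpha e_a\}$, we obtain $\cE_{\lambda'}(Uf)=\cE_\lambda(f)$ for $f\in K_\alpha$. Summation over $\alpha$ shows that $U$ is a linear bijection of $H^1(M)$ which preserves the $L^2$-norm and carries $\cE_\lambda$ to $\cE_{\lambda'}$. By \eqref{equation:minmax} the two metrics have the same eigenvalues.
\end{proof}

The first condition in \eqref{equation:condition} will be checked by means of the following observation.

\begin{lemma}
\label{lemma:orbit}
Let $\fn=\fv\oplus\fc$ be a decomposition into subspaces with $[\fv,\fv]\subset\fz$. Let $\ell\in\fn^*$ be such that the form $\ell([\cdot,\cdot])$ is nondegenerate on $\fv$.
\begin{enumerate}
\item\label{item:ellzero} The orbit $\cO_\ell$ contains an element $\ell_0$ which vanishes on $\fv$.
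\item\label{item:preserve} If an automorphism $\Phi$ preserves $\fv$ and fixes $\fc$ pointwise, then $\ell\circ\Phi\in\cO_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $V\in\fv$ with $\ell([V,V'])=-\ell(V')$ for all $V'\in\fv$. Since $[V,V']$ is central, we have $\Ad_{\exp V}V'=V'+[V,V']$, and $\ell_0:=\ell\circ\Ad_{\exp V}$ vanishes on $\fv$. For $\Phi$ as in \eqref{item:preserve} this implies $\ell_0\circ\Phi=\ell_0$. Writing $\ell=\ell_0\circ\Ad_n$, we conclude
\[\ell\circ\Phi=\ell_0\circ\Phi\circ\Ad_{\Phi^{-1}(n)}=\ell_0\circ\Ad_{\Phi^{-1}(n)}\in\cO_\ell.\qedhere\]
\end{proof}

\subsection{Nonisometry}
We will tell our metrics apart by the local invariant
\[\kappa(g):=\tr\bigl((2\Ric)^3\bigr)\in C^\infty(M),\]
where $\Ric$ is the Ricci endomorphism of $g$. This function is constant if $g$ is locally homogeneous. The next two lemmas serve to compute it.

\begin{lemma}
\label{lemma:ricci}
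Let $\lambda$ be an admissible form.
\begin{enumerate}
\item\label{item:riccipoint} Let $S$ be a point and set $[V,V']_\lambda:=[V,V']+\lambda[V,V']$. Under the isometry $\Id+\lambda\colon(\fn,g_\lambda)\to(\fn,\ip{\cdot}{\cdot})$ the Ricci tensor of $g_\lambda$ becomes
\[2\ric(V,V)=-\sum_a|[V,e_a]_\lambda|^2+\frac12\sum_{a,b}\ip{[e_a,e_b]_\lambda}{V}^2,\]
where $\{e_a\}$ is orthonormal with respect to $\ip{\cdot}{\cdot}$.
\item\label{item:riccicircle} Let $S$ be the circle, assume $[\fn,\fn]\subset\fz$, and let $\{Z_k\}$ be an orthonormal basis of $\fz$. Then $(N\times\R,g_\lambda)$ is the total space of a Riemannian submersion over the Euclidean space $\fz^\perp\times\R$. Define $2$-forms $\Omega_k$ on the latter by
\[\Omega_k(V,V')=-\ip{[V,V']}{Z_k},\qquad\Omega_k(\partial_s,V)=\ip{\dot\lambda_sV}{Z_k}\]
for $V,V'\in\fz^\perp$. On the sum of $\sum_kz_kZ_k$ and the horizontal lift of a vector $W$, the quadratic form $2\ric$ has the value
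\[-\sum_k|\Omega_k(W,\cdot)|^2+2\sum_kz_k\,\delta\Omega_k(W)+\frac12\sum_{a,b}\Bigl(\sum_kz_k\Omega_k(e_a,e_b)\Bigr)^2 .\]
Here $\{e_a\}$ is an orthonormal basis of $\fz^\perp\times\R$ and $\delta\Omega=-\sum_a(\nabla_{e_a}\Omega)(e_a,\cdot)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\lambda$ takes central values, $\Id+\lambda$ carries the bracket of $\fn$ to $[\cdot,\cdot]_\lambda$. So \eqref{item:riccipoint} is \eqref{equation:ricci}. In \eqref{item:riccicircle} the submersion is the quotient map by $\exp\fz$. Its fibres are flat and totally geodesic, because the $Z_k$ are commuting orthonormal Killing fields. The connection forms $\theta_k=g_\lambda(Z_k,\cdot)$ satisfy $\theta_k(V)=\ip{V+\lambda_sV}{Z_k}$ and $\theta_k(\partial_s)=0$, so that $d\theta_k$ is the pull-back of $\Omega_k$. The claim is now O'Neill's formula for the Ricci tensor (\cite[9.36]{Bs87}) in the case of a flat base and flat totally geodesic fibres.
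\end{proof}

\begin{lemma}
\label{lemma:trace}
Let $R$ be an endomorphism with blocks $R_{ab}$ with respect to a direct sum decomposition. Suppose that for any three distinct indices $a,b,c$ one of the blocks $R_{ab},R_{bc},R_{ca}$ vanishes. Then
\[\tr(R^3)=\sum_a\tr(R_{aa}^3)+3\sum_{a\ne b}\tr(R_{aa}R_{ab}R_{ba}).\]
\end{lemma}

\begin{proof}
Sort the terms of $\sum_{a,b,c}\tr(R_{ab}R_{bc}R_{ca})$ by the number of distinct indices.
\end{proof}

\section{Examples of isospectral deformations}
\label{section:examples}
Let $\HH$ be the quaternions with basis $1,\qi,\qj,\qk$ and inner product $\ip xy=\re(x\bar y)$. Multiplication from either side by a unit quaternion is orthogonal, and multiplication by an imaginary quaternion is skew-symmetric. We write $S^2$ for the unit sphere in $\im\HH$.

For $\mu_1,\mu_2\in\R$ and $u,u'\in S^2$ we will always use the abbreviations
\begin{equation}
\label{equation:q}
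b:=\mu_1u+\mu_2,\qquad b':=\mu_1u'+\mu_2,\qquad
q:=\begin{cases}b'b^{-1}&\text{if }\mu_1\ne0,\\ 1&\text{if }\mu_1=0.\end{cases}
\end{equation}
Since $|b|^2=\mu_1^2+\mu_2^2=|b'|^2$, in both cases $q$ is a unit quaternion with $qb=b'$.

\subsection{Our nilmanifolds}
\label{subsection:algebra}
Let $\fz$ be a Euclidean space with orthonormal basis $Z_1,\dots,Z_r$, where $r\ge2$. Consider the orthogonal sum
\[\fn:=X(\HH)\oplus Y(\HH)\oplus\R E\oplus\fz\]
of dimension $9+r$, where $X$ and $Y$ are linear isometries from $\HH$ onto the first two summands and $E$ is a unit vector. For $x,x',y\in\HH$ set
\begin{equation}
\label{equation:brackets}
\begin{gathered}
{}[E,X(x)]=Y(x),\qquad[X(x),Y(y)]=\ip xy Z_1,\\
[X(x),X(x')]=\ip{x\qi}{x'}Z_2 .
\end{gathered}
\end{equation}
All brackets between the summands which do not follow from these by skew-symmetry are zero. The Jacobi identity has nonzero terms only for the triples $E,X(x),X(x')$, and there it reduces to $\ip{x}{x'}=\ip{x'}{x}$. Thus $\fn$ is a three-step nilpotent Lie algebra with center $\fz$. Its structure constants in the obvious basis are integers, so the corresponding group $N$ contains lattices. We fix any one of them and call it $\Gamma$.

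Set $\fv:=X(\HH)\oplus Y(\HH)$ and $\fc:=\R E\oplus\fz$. Then $[\fv,\fv]\subset\fz$ and $[\fc,\fn]\subset\fv$. Since $Y(\HH)$ is abelian, the second relation in \eqref{equation:brackets} shows:
\begin{equation}
\label{equation:nondegenerate}
\text{If $\ell(Z_1)\ne0$, then $\ell([\cdot,\cdot])$ is nondegenerate on $\fv$.}
\end{equation}
Every unit quaternion $q$ gives an orthogonal automorphism $\Phi_q$ of $\fn$ by
\[\Phi_qX(x):=X(qx),\qquad\Phi_qY(y):=Y(qy),\qquad\Phi_q|_{\fc}:=\Id .\]

Let $S$ be a point. For $u\in S^2$ we define an admissible form $\lambda_u$ which vanishes on $X(\HH)\oplus\fc$ by
\[\lambda_u(Y(y)):=\ip uyZ_1+\ip 1yZ_2 ,\]
and we write $g_u$ for the left-invariant metric $g_{\lambda_u}$ on $\Gamma\backslash N$.

\subsection{Isospectral metrics}
\label{subsection:isospectral}

\subsubsection{The Laplace spectrum}

\begin{proposition}
\label{proposition:isospectral}
The metrics $g_u$, $u\in S^2$, are pairwise isospectral.
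\end{proposition}

\begin{proof}
Let $u,u'\in S^2$ and $\ell\in\fn^*$. Set $\mu_k:=\ell(Z_k)$ and let $b,b',q$ be as in \eqref{equation:q}. We check that $\Phi_q$ satisfies \eqref{equation:condition}. If $\mu_1=0$, then $\Phi_q=\Id$. If $\mu_1\neq0$, then $\ell\circ\Phi_q\in\cO_\ell$ by \eqref{equation:nondegenerate} and Lemma \ref{lemma:orbit}. In both cases
\[\ell\bigl(\lambda_{u'}\Phi_qY(y)\bigr)=\ip{b'}{qy}=\ip{qb}{qy}=\ip by=\ell\bigl(\lambda_uY(y)\bigr),\]
and both $\ell\circ\lambda_{u'}\circ\Phi_q$ and $\ell\circ\lambda_u$ vanish on $X(\HH)\oplus\fc$. Now apply Theorem \ref{theorem:criterion}.
\end{proof}

\subsubsection{The marked length spectrum}
\label{subsubsection:lengths}
We first write out the geodesic equation of $g_u$. For a curve in $N$ with velocity $v$ set
\[w:=v+\lambda_uv=:X(x)+Y(y)+\varepsilon E+\sum_k\mu_kZ_k,\qquad\eta:=y+b,\]
with $b$ as in \eqref{equation:q}. Then $v=w-\lambda_uw$, and the speed of the curve is $|w|$. The momentum $p(V)=\ip{w}{V+\lambda_uV}$ is given by
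\[p(X(h))=\ip xh,\quad p(Y(h))=\ip\eta h,\quad p(E)=\varepsilon,\quad p(Z_k)=\mu_k\]
for $h\in\HH$. As $v-w$ is central, \eqref{equation:euler} and \eqref{equation:brackets} show that the curve is a geodesic if and only if the $\mu_k$ are constant and
\begin{equation}
\label{equation:system}
\dot x=\varepsilon\eta-\mu_1y+\mu_2x\qi,\qquad\dot\eta=\mu_1x,\qquad\dot\varepsilon=-\ip\eta x .
\end{equation}
The following two lemmas describe the periodic geodesics in the cases $\mu_1\ne0$ and $\mu_1=0$.

\begin{lemma}
\label{lemma:nonzero}
Consider a periodic geodesic of $g_u$ with $\mu_1\ne0$ and monodromy $m$.
\begin{enumerate}
\item\label{item:mean} $\int_0^1y\,d\tau$ is a real multiple of $b$.
\item\label{item:conjugate} For every unit quaternion $q$, the element $\Phi_q(m)$ is conjugate to $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $A\in\im\HH$ consider the periodic function
\[J:=\ip{A\eta}{x}-\frac{\mu_2}{2\mu_1}\ip{A\eta}{\eta\qi}.\]
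Left multiplication by $A$ and right multiplication by $\qi$ are commuting skew-symmetric maps, so the bilinear form $\ip{Ah}{h'\qi}$ is symmetric in $h,h'$. Hence \eqref{equation:system} gives
\[\dot J=\ip{A\eta}{\varepsilon\eta-\mu_1y+\mu_2x\qi}-\mu_2\ip{A\eta}{x\qi}=-\mu_1\ip{A\eta}{y}=-\mu_1\ip{Ab}{y}.\]
Integrating, we see that $\int_0^1y\,d\tau$ is orthogonal to $(\im\HH)\,b=b^\perp$. This proves \eqref{item:mean}.

By \eqref{equation:nondegenerate} and Lemma \ref{lemma:orbit}\eqref{item:ellzero} we can write $p(0)=\ell_0\circ\Ad_n$, where $\ell_0$ vanishes on $\fv$ and $\ell_0(Z_1)=\mu_1$. The radical of the form $\ell_0([\cdot,\cdot])$ on $\fn$ contains $\fc$, because $[\fc,\fn]\subset\fv$, and it meets $\fv$ trivially by \eqref{equation:nondegenerate}. So it equals $\fc$. Lemma \ref{lemma:monodromy}\eqref{item:stabilizer} now shows that $\Ad_n\log m\in\fc$. Therefore $\Phi_q$ fixes $nmn^{-1}$, which implies \eqref{item:conjugate}.
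\end{proof}

\begin{lemma}
\label{lemma:zero}
Consider a periodic geodesic of $g_u$ with $\mu_1=0$ and monodromy $m$. Then $\eta$ is constant. If $\eta\notin\R$, then all elements of $m\exp(\R Z_1)$ are conjugate to $m$.
\end{lemma}

\begin{proof}
By \eqref{equation:system}, $\eta$ and $y=\eta-\mu_2$ are constant. Assume $\eta\notin\R$ and write
\[\log m=X(x_0)+Y(y_0)+\varepsilon_0E+Z,\qquad Z\in\fz.\]
If $x_0\ne0$, the claim follows from $\Ad_{\exp Y(h)}\log m=\log m-\ip{x_0}{h}Z_1$. So let $x_0=0$. Then Lemma \ref{lemma:monodromy}\eqref{item:stabilizer} with $V=X(\eta)$ gives $\varepsilon_0|\eta|^2=0$, and hence $\varepsilon_0=0$. It follows that
\[\Ad_{\exp X(h)}\log m=\log m+\ip{h}{y_0}Z_1 ,\]
and it remains to show that $y_0\ne0$.

The algebra $\fn/\fz$ is two-step nilpotent. Modulo $\fz$, the logarithm $\xi$ of the geodesic therefore satisfies $\dot\xi=v+\frac12[\xi,v]$. Let $\hat x$ and $\hat\varepsilon$ be the primitives of $x$ and $\varepsilon$ which vanish at $\tau=0$. We obtain $\hat x(1)=x_0=0$ and $\hat\varepsilon(1)=\varepsilon_0=0$. An integration by parts then yields
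\begin{equation}
\label{equation:yzero}
y_0=y+\frac12\int_0^1(\hat\varepsilon x-\varepsilon\hat x)\,d\tau=\eta-\mu_2+\int_0^1\hat\varepsilon x\,d\tau .
\end{equation}

Decompose $x=\alpha\eta+\beta\eta\qi+x^\perp$, where $\alpha,\beta$ are real and $x^\perp$ is orthogonal to $\eta$ and $\eta\qi$. The functions $\alpha,\beta,x^\perp,\varepsilon$ are periodic with mean zero, and \eqref{equation:system} becomes
\[\dot\alpha=\varepsilon-\mu_2\beta,\qquad\dot\beta=\mu_2\alpha,\qquad\dot\varepsilon=-|\eta|^2\alpha,\qquad\dot x^\perp=\mu_2x^\perp\qi .\]
Thus $|\eta|^2\beta+\mu_2\varepsilon$ is constant, hence zero. With $\vartheta:=|\eta|^2+\mu_2^2$ this gives $|\eta|^2\dot\alpha=\vartheta\varepsilon$. Consequently $\hat\varepsilon$ differs from $|\eta|^2\alpha/\vartheta$ by a constant, and $\ddot\alpha=-\vartheta\alpha$.

The integral of $\alpha\beta$ over $[0,1]$ vanishes, because $\alpha\beta$ is a constant multiple of $\varepsilon\dot\varepsilon$. So does the integral of $\alpha x^\perp$, because $\ddot x^\perp=-\mu_2^2x^\perp$ and $\mu_2^2\ne\vartheta$. Since $x$ has mean zero, \eqref{equation:yzero} turns into
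\[y_0=\Bigl(1+\frac{|\eta|^2}{\vartheta}\int_0^1\alpha^2\,d\tau\Bigr)\eta-\mu_2 .\]
This is nonzero, as $\eta$ is not real.
\end{proof}

\begin{proposition}
\label{proposition:lengths}
The metrics $g_u$, $u\in S^2$, have the same marked length spectrum.
\end{proposition}

\begin{proof}
Let $u,u'\in S^2$ and let $\sigma$ be a periodic geodesic of $g_u$ with monodromy $m$. By Lemma \ref{lemma:monodromy}\eqref{item:lengths} and the symmetry in $u,u'$, it suffices to find a periodic geodesic of $g_{u'}$ with the same speed whose monodromy is conjugate to $m$.

Let $v,w,x,y,\eta,\varepsilon,\mu_k$ be the data of $\sigma$ and let $q$ be as in \eqref{equation:q}. Set $w':=\Phi_qw$, and let $\sigma'$ be the curve with $\sigma'(0)=1$ and velocity $v':=w'-\lambda_{u'}w'$. With respect to $g_{u'}$, the data of $\sigma'$ arise from those of $\sigma$ by replacing $x,y,\eta$ with $qx$, $qy$ and $qy+b'=q\eta$. They again solve \eqref{equation:system}. Thus $\sigma'$ is a periodic geodesic of $g_{u'}$ with speed $|w'|=|w|$.

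We have $v'=\Phi_qv+\lambda_uw-\lambda_{u'}\Phi_qw$, and the last two terms are central. With $y_1:=\int_0^1y\,d\tau$, the monodromy of $\sigma'$ is therefore $m'=\Phi_q(m)\exp\zeta$, where
\[\zeta=\bigl(\ip{u}{y_1}-\ip{u'}{qy_1}\bigr)Z_1+\bigl(\ip{1}{y_1}-\ip{1}{qy_1}\bigr)Z_2 .\]

Suppose $\mu_1\ne0$. By Lemma \ref{lemma:nonzero}\eqref{item:mean} we have $y_1=cb$ and $qy_1=cb'$ for some $c\in\R$. Since $\ip ub=\mu_1=\ip{u'}{b'}$ and $\ip 1b=\mu_2=\ip{1}{b'}$, we get $\zeta=0$. So $m'$ is conjugate to $m$ by Lemma \ref{lemma:nonzero}\eqref{item:conjugate}.

Suppose $\mu_1=0$. Then $q=1$ and $y_1=\eta-\mu_2$, so that $m'=m\exp(\ip{u-u'}{\eta}Z_1)$. If $\eta$ is real, then $m'=m$. Otherwise $m'$ is conjugate to $m$ by Lemma \ref{lemma:zero}.
\end{proof}

\subsection{Nonisometry}
\label{subsection:nonisometry}

\begin{proposition}
\label{proposition:kappa}
For $u\in S^2$ we have $\kappa(g_u)=-267-3\ip u\qi^2$.
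\end{proposition}

\begin{proof}
We apply Lemma \ref{lemma:ricci}\eqref{item:riccipoint} with $\lambda=\lambda_u$. For $V=X(x)+Y(y)+\varepsilon E+\sum_kz_kZ_k$ and $h\in\HH$ we have
\begin{align*}
[V,E]_\lambda&=-Y(x)-\ip uxZ_1-\ip 1xZ_2,\\
[V,X(h)]_\lambda&=\varepsilon Y(h)+\ip{\varepsilon u-y}{h}Z_1+\ip{\varepsilon+x\qi}{h}Z_2,\\
[V,Y(h)]_\lambda&=\ip xhZ_1 .
\end{align*}
The two sums in the lemma are thus
\begin{align*}
\sum_a|[V,e_a]_\lambda|^2&=2|x|^2+\ip ux^2+\ip 1x^2+4\varepsilon^2+|\varepsilon u-y|^2+|\varepsilon+x\qi|^2,\\
\sum_{a,b}\ip{[e_a,e_b]_\lambda}{V}^2&=2|y+z_1u+z_2|^2+8z_1^2+4z_2^2 .
\end{align*}
Using $\ip{1}{x\qi}=-\ip\qi x$ and $\ip u1=0$, we obtain
\begin{align*}
2\ric(V,V)={}&-3|x|^2-\ip ux^2-\ip 1x^2-6\varepsilon^2+5z_1^2+3z_2^2\\
&+2\varepsilon\ip\qi x+2(\varepsilon+z_1)\ip uy+2z_2\ip 1y .
\end{align*}

Decompose $R:=2\Ric$ into blocks according to the variables $x,y,\varepsilon,z_1,\dots,z_r$. The nonzero off-diagonal blocks join only the pairs $(x,\varepsilon)$, $(\varepsilon,y)$, $(y,z_1)$ and $(y,z_2)$, so Lemma \ref{lemma:trace} applies. Each of these blocks is given by a unit vector. The block $R_{yy}$ vanishes, and $R_{xx}$ has the eigenvalues $-4,-4,-3,-3$. Hence
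\begin{align*}
\sum_a\tr(R_{aa}^3)&=-128-54-216+125+27=-246,\\
\sum_{a\ne b}\tr(R_{aa}R_{ab}R_{ba})&=\ip{R_{xx}\qi}{\qi}-2\cdot6+5+3=-7-\ip u\qi^2,
\end{align*}
and the formula follows.
\end{proof}

This was the last ingredient for the theorem stated in the introduction.

\begin{theorem}
\label{theorem:main}
In every dimension $n\ge 11$ there is a three-step nilmanifold $\Gamma\backslash N$ with a continuous family of left-invariant metrics which are isospectral, have the same marked length spectrum, and are pairwise not locally isometric.
\end{theorem}

\begin{proof}
Take $r=n-9$ in Section \ref{subsection:algebra} and consider the metrics $g_{u(t)}$ with
\begin{equation}
\label{equation:path}
u(t):=(\cos t)\,\qi+(\sin t)\,\qj,\qquad t\in[0,\pi/2].
\end{equation}
Propositions \ref{proposition:isospectral} and \ref{proposition:lengths} give the statements on the two spectra. By Proposition \ref{proposition:kappa}, the local invariant $\kappa(g_{u(t)})$ is the constant $-267-3\cos^2t$, which is strictly increasing in $t$.
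\end{proof}

\begin{remark}
Both spectra of a Riemannian product are determined by those of the factors, and $\kappa$ is additive. Multiplying our family by a fixed $k$-step nilmanifold therefore gives examples of every step $k\ge3$.
\end{remark}

\subsection{Deformations which destroy local homogeneity}
\label{subsection:homogeneous}
We now let $S$ be the circle and replace the algebra from Section \ref{subsection:algebra} by the orthogonal sum
\[\fn:=X(\HH)\oplus\fz,\qquad[X(x),X(x')]:=\ip{x\qi}{x'}Z_1,\]
where $\fz$ is central with orthonormal basis $Z_1,\dots,Z_r$, $r\ge2$. Thus $N$ is the product of the five-dimensional Heisenberg group and $\R^{r-1}$. For any lattice $\Gamma$, the manifold $M=(\Gamma\backslash N)\times S$ is closed and aspherical of dimension $5+r$. As before, a unit quaternion $q$ gives an orthogonal automorphism $\Phi_q$ which maps $X(x)$ to $X(qx)$ and fixes $\fz$ pointwise.

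Set $c(s):=e^{\qi s}(\qi+\qj)/\sqrt2$. For $u\in S^2$ let $h_u$ be the metric on $M$ associated with the admissible form
\[\lambda_{u,s}(X(x)):=\ip{u\,c(s)}{x}Z_1+\ip{c(s)}{x}Z_2 .\]

\begin{proposition}
\label{proposition:circle}\leavevmode
\begin{enumerate}
\item\label{item:hiso} The metrics $h_u$, $u\in S^2$, are pairwise isospectral.
\item\label{item:hhom} The metric $h_\qi$ is locally homogeneous.
\item\label{item:hkappa} $\kappa(h_u)=-1-6\ip u\qi^2-3\ip{u}{e^{2\qi s}\qj}^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{item:hiso} Given $u,u'\in S^2$ and $\ell\in\fn^*$, set $\mu_k:=\ell(Z_k)$ and choose $q$ as in \eqref{equation:q}. If $\mu_1=0$, then $\Phi_q=\Id$. Otherwise Lemma \ref{lemma:orbit} with $\fv=X(\HH)$ and $\fc=\fz$ gives $\ell\circ\Phi_q\in\cO_\ell$. Moreover,
\[\ell\bigl(\lambda_{u',s}\Phi_qX(x)\bigr)=\ip{b'c(s)}{qx}=\ip{b\,c(s)}{x}=\ell\bigl(\lambda_{u,s}X(x)\bigr).\]
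So Theorem \ref{theorem:criterion} applies.

\eqref{item:hhom} Let $s_0\in\R$ and $q:=e^{\qi s_0}$. Since $q$ commutes with $\qi$, we have $\lambda_{\qi,s+s_0}\circ\Phi_q=\lambda_{\qi,s}$. Hence $(n,s)\mapsto(\Phi_q(n),s+s_0)$ is an isometry of the universal cover $(N\times\R,h_\qi)$. These maps and the left translations of $N$ generate a transitive group.

\eqref{item:hkappa} Set $c_1:=uc$ and $c_2:=c$. Both $c_1,c_2$ and $\dot c_1,\dot c_2$ are orthonormal pairs, and $\ddot c_k=-c_k$. With $\omega(x,x'):=\ip{x\qi}{x'}$, the nonzero forms in Lemma \ref{lemma:ricci}\eqref{item:riccicircle} are
\[\Omega_1=-\omega+ds\wedge\ip{\dot c_1}{dx},\qquad\Omega_2=ds\wedge\ip{\dot c_2}{dx},\]
and $\delta\Omega_k=\ip{c_k}{dx}$ for $k=1,2$. For $W=X(x)+\varepsilon\partial_s$ the lemma gives the following value of $2\ric$:
\begin{align*}
&-|x|^2-\ip{\dot c_1}{x}^2-\ip{\dot c_2}{x}^2-2\varepsilon^2+3z_1^2+z_2^2\\
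&\qquad-2\varepsilon\ip{\dot c_1\qi}{x}+2z_1\ip{c_1}{x}+2z_2\ip{c_2}{x}.
\end{align*}

Every nonzero off-diagonal block of $R:=2\Ric$ involves the variable $x$, so Lemma \ref{lemma:trace} applies. We have $R_{xx}=-\Id-P$, where $P$ is the orthogonal projection onto the span of $\dot c_1=u\qi c$ and $\dot c_2=\qi c$. Setting $\Sigma:=|Pc_1|^2+|Pc_2|^2+|P(\dot c_1\qi)|^2$, we get
\[\kappa(h_u)=(-18-8+27+1)+3\,(-3-\Sigma-2+3+1)=-1-3\Sigma .\]

It remains to compute $\Sigma$. Since $c_k$ is orthogonal to $\dot c_k$,
\[|Pc_1|^2=\ip{uc}{\qi c}^2=\ip u\qi^2,\qquad|Pc_2|^2=\ip{c}{u\qi c}^2=\ip u\qi^2 .\]
Conjugation by $(\qi+\qj)/\sqrt2$ maps $\qi$ to $\qj$. Hence $c\,\qi\,c^{-1}=e^{2\qi s}\qj$ and $\dot c\,\qi\,\dot c^{-1}=-e^{2\qi s}\qj$. As $\dot c_1\qi$ is orthogonal to $\dot c_1$, we conclude
\[|P(\dot c_1\qi)|^2=\ip{u\dot c\,\qi}{\dot c}^2=\bigl(\re(u\dot c\,\qi\,\dot c^{-1})\bigr)^2=\ip{u}{e^{2\qi s}\qj}^2 .\qedhere\]
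\end{proof}

\begin{theorem}
\label{theorem:homogeneous}
In every dimension $n\ge7$ there is a closed aspherical manifold with a continuous family of isospectral metrics, parametrized by $t\in[0,\pi/2]$, such that the metric for $t=0$ is locally homogeneous and all the others are not. Their Riemannian universal covers are pairwise nonisometric.
\end{theorem}

\begin{proof}
Take $r=n-5$ and the metrics $h_{u(t)}$ with $u(t)$ as in \eqref{equation:path}. By Proposition \ref{proposition:circle} they are isospectral, $h_{u(0)}$ is locally homogeneous, and
\[\kappa(h_{u(t)})=-1-6\cos^2t-3\sin^2t\,\cos^2(2s).\]
For $t>0$ this function is not constant. Its maximum $-1-6\cos^2t$ determines $t$.
\end{proof}

\end{document}
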